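\documentclass[11pt]{amsart}
\usepackage[text={6.3in,9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cy}{\pmb\tau}
\newcommand{\io}{\pmb\iota}
\newcommand{\var}{\pmb\delta}
\newcommand{\dd}{\blacktriangle}
\newcommand{\Eu}{\mathsf E}
\newcommand{\CM}[1]{\ensuremath{(\mathrm{CM}_{#1})}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dv}{div}
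\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Connes--Moscovici relations of arbitrary order]
{Connes--Moscovici functional relations of arbitrary order on toric noncommutative manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Connes--Moscovici relation links the two spectral functions of a second order gradient in a noncommutative Weyl factor. We find the corresponding relations in every order, on noncommutative tori and on curved toric noncommutative manifolds of any dimension, and prove that they are necessary and sufficient for a local expression to be a gradient. We then solve them. We identify the free data at each step, give a formula for the spectral functions with the largest number of variables, and show that every solution of the first $n$ relations extends to a gradient if and only if the $n$-th Betti number of the manifold vanishes. The results apply to all heat coefficients. For the $a_4$-term on tori they give a complete list of thirteen short identities, which reduce the twenty functions of Connes and Fathizadeh to four.
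\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the variational structure of the heat coefficients of conformally perturbed noncommutative tori and toric noncommutative manifolds $M_\theta$. Such a coefficient is a sum of rearrangement operators applied to derivatives of the log-Weyl factor $h$, and each rearrangement operator is given by a spectral function. Connes and Moscovici \cite{CM} discovered that one of the two spectral functions of the $a_2$-term on $\T^2_\theta$ determines the other. Liu \cite[\S2.6]{Liu18}, building on work of Lesch \cite{Le}, proved a general second order statement. With $\mathbf x=[\cdot,h]$, the gradient of $\varphi_0(e^{jh}f(\mathbf x)(\delta h)\cdot\delta h)$ is $e^{jh}\big(K(\mathbf x)(\delta^2h)+H(\mathbf x_1,\mathbf x_2)(\delta h\otimes\delta h)\big)$, where
\begin{equation}\label{eq:liu}
K=-(1+\cy_j)f,\qquad H=(1+\cy_j-\cy_j^2)\dd^+K .
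\end{equation}
Here $\cy_j$ is a cyclic transformation and $\dd^+$ is a divided difference. He deduced the relation for the $a_2$-term on noncommutative tori of every dimension.

In order four, Connes and Fathizadeh \cite{CF} derived relations among the twenty functions of the $a_4$-term on $\T^2_\theta$. They fill many pages, and simplifying them is a stated motivation both of \cite{Liu18} and of \cite{Liu22}, where the cyclic and simplicial transformations are developed for any number of variables. Van Nuland, Sukochev and Zanin \cite{NSZ} have given a recursive formula for all heat coefficients on $\T^m_\theta$. These works do not give the relations beyond order four. Nor do they decide whether a list of relations is complete, or which functions it leaves free.

We answer these questions in all orders and dimensions. Write a local expression as $G=(G_n)$, where $G_n$ collects the terms with $n$ differentiated factors. Adding to $G_n$ all iterated divided differences of $G_0,\dots,G_{n-1}$ with the right number of variables gives an object $\widehat G_n$, see \eqref{eq:hat}. The relations are
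\begin{equation}\tag{$\mathrm{CM}_n$}
\cy\,\widehat G_n=\widehat G_n ,
\end{equation}
where $\cy$ is a cyclic transformation of order $n+1$. In the situation of \eqref{eq:liu}, \CM1 is the symmetry of $K$ and \CM2 is the formula for $H$. Our results are as follows.
\begin{itemize}
\item \emph{Completeness} (Theorems \ref{thm:main} and \ref{thm:theta}). Suppose that $\theta$ has an irrational entry. An expression of order at most $N$ is the gradient of a functional on $M_\theta$ if and only if \CM1,\dots,\CM{N+1} hold. Equivalently, $[h,G]$ is the divergence of a local expression. We also determine the rational $\theta$ for which this remains true.
\item \emph{Solution} (Theorem \ref{thm:solve} and Corollary \ref{cor:betti}). We describe all possible $G_n$ once the shorter components are given. Every solution of the first $n$ relations extends to a gradient if and only if $H^n(M;\C)=0$.
\item \emph{The analogue of the formula for $H$} (Theorems \ref{thm:top} and \ref{thm:iso}). The top component $G_N$ is given explicitly by the others, apart from its alternating part, which vanishes for heat coefficients. Rotation invariant gradients on tori have free functions in each of $G_1,\dots,G_{N-1}$, and we count them.
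\item \emph{Heat coefficients} (Theorems \ref{thm:heat} and \ref{thm:four}). The relations hold for every heat coefficient, including the one whose order equals the dimension. In order four on $\T^m_\theta$ they amount to thirteen identities, which leave four functions free.
\end{itemize}

Several ingredients come from elsewhere. The passage from integrability conditions to a Lagrangian uses the classical homotopy formula of the inverse problem of the calculus of variations \cite[Ch.~5]{Ol}. For noncommutative differential polynomials that problem is treated in \cite{DKV,Ki}. The commutator criterion is a differential analogue of Voiculescu's characterization of cyclic gradients \cite{Vo}, see also \cite{MS}. Reading off coefficients from triangular matrices is standard in free function theory \cite{KVV}. The cyclic shift of multidifferential operators appears in \cite{FS}, and the comparison with matrix-valued heat coefficients in \cite{IM}.

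The relations are derived in \S\ref{sec:var}, transferred to $M_\theta$ in \S\ref{sec:theta}, solved in \S\ref{sec:solve}, and applied to heat coefficients in \S\ref{sec:heat}.

\section{Variation of local expressions of arbitrary order}\label{sec:var}

\subsection{Rearrangement operators and divided differences}
Fix an open interval $I\subset\R$. The cases $I=\R$ and $I=(0,\infty)$ correspond to the log-Weyl factor and the Weyl factor. Translating the variable, we assume $0\in I$ in \S\S\ref{sec:var}--\ref{sec:solve}.

For a unital $C^*$-algebra $B$, let $B_I$ be the convex set of self-adjoint elements with spectrum in $I$. Given $h\in B_I$ and $f\in C^\infty(I^{n+1})$, cut $f$ off outside a neighborhood of $(\operatorname{spec}h)^{n+1}$, write $f(x)=\int\phi(\xi)e^{i\xi\cdot x}d\xi$, and put
\[
f_h(\rho_1,\dots,\rho_n)=\int\phi(\xi)\,e^{i\xi_0h}\rho_1e^{i\xi_1h}\cdots\rho_ne^{i\xi_nh}\,d\xi .
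\]
This does not depend on the cutoff, is smooth in $h$, and commutes with unital $*$-homomorphisms. If $h$ is a diagonal matrix with entries $x_i$, then on matrix units
\[
f_h(e_{i_0i_1},\dots,e_{i_{n-1}i_n})=f(x_{i_0},\dots,x_{i_n})\,e_{i_0i_n}.
\]
A square bracket in an argument denotes the divided difference in that argument. For $0\le i\le n$ let
\[
(\dd_if)(x_0,\dots,x_{n+1})=f(x_0,\dots,x_{i-1},[x_i,x_{i+1}],x_{i+2},\dots,x_{n+1}).
\]
The derivative $\var_a$ along $h\mapsto h+\varepsilon a$ is
\begin{equation}\label{eq:var}
(\var_af_h)(\rho_1,\dots,\rho_n)=\sum_{i=0}^n(\dd_if)_h(\rho_1,\dots,\rho_i,a,\rho_{i+1},\dots,\rho_n).
\end{equation}
For these facts see \cite[\S3]{Le} and \cite[\S\S2--3]{Liu22}. Derivatives are extended complex linearly to directions that are not self-adjoint.

\subsection{Local expressions}
Let $M$ be a closed connected Riemannian manifold of dimension $m$. The sign $\int_M$ refers to the Riemannian measure. Denote by $\mathcal C_n$ the space of smooth families $\psi(x)$, $x\in I^{n+1}$, of $n$-linear differential operators on $C^\infty(M)$. In a chart with coordinate $z$, such a family is a finite sum
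\begin{equation}\label{eq:chart}
\psi(x)(u_1,\dots,u_n)=\sum_{\alpha=(\alpha_1,\dots,\alpha_n)}f_\alpha(z;x)\,\partial^{\alpha_1}u_1\cdots\partial^{\alpha_n}u_n .
\end{equation}
The smooth functions $f_\alpha$ are its \emph{spectral functions}, and its \emph{order} is the largest $\sum_i|\alpha_i|$ that occurs. If the order is at most $d$, the \emph{symbol of degree $d$} is the polynomial $\sum f_\alpha\,p_1^{\alpha_1}\cdots p_n^{\alpha_n}$ in $p_i\in T_z^*M$, summed over $\sum_i|\alpha_i|=d$. We call $\psi$ \emph{normalized} if it vanishes whenever some $u_i=1$, that is, if only nonzero $\alpha_i$ occur. Let $\mathcal N_n\subset\mathcal C_n$ consist of the normalized families.

\begin{defn}
A \emph{local expression} is a finite sequence $G=(G_n)_{n\ge0}$ with $G_n\in\mathcal N_n$. Its value at a smooth map $h:M\to B_I$ is
\[
G(h)(z)=\sum_n\sum_\alpha f_\alpha(z;\cdot)_{h(z)}\big(\partial^{\alpha_1}h(z),\dots,\partial^{\alpha_n}h(z)\big),
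\]
where the inner sum runs over the spectral functions of $G_n$.
\end{defn}

The value does not depend on the chart. If $G$ has order at most $N$, meaning that all $G_n$ do, then $G_n=0$ for $n>N$. Products of local expressions are local, and by \eqref{eq:var} so are their partial derivatives in a chart. A \emph{local vector field} is defined in the same way, with coefficients in the complexified tangent bundle.

For a fixed chart and point $z$, write $G(h)(z)=\Phi_z\big((\partial^\alpha h(z))_\alpha\big)$. Thus $\Phi_z((b_\alpha))$ is obtained by substituting an element $b_0\in B_I$ for $h$, and independent elements $b_\alpha$ for its derivatives.

\begin{lem}\label{lem:matrix}
Let $G$ have order at most $N$. If $\Phi_z$ vanishes on Hermitian matrices of size $N+1$, then all spectral functions of $G$ vanish at $z$. In particular, a local expression is determined by its values on matrix-valued maps.
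\end{lem}
\begin{proof}
The map $\Phi_z$ is polynomial in the $b_\alpha$ with $\alpha\neq0$, so these may be arbitrary complex matrices. For $n\le N$ take $b_0=\diag(x_0,\dots,x_N)$ and $b_\alpha=\sum_{i=1}^np_i^\alpha e_{i-1,i}$. The $(0,n)$ entry of $\Phi_z$ is $\sum f_\alpha(z;x_0,\dots,x_n)p_1^{\alpha_1}\cdots p_n^{\alpha_n}$, summed over the spectral functions of $G_n$. The last assertion follows because the jet of a matrix-valued map at a point can be prescribed.
\end{proof}

\subsection{Cyclic transformations}
A family $\psi\in\mathcal C_n$ is determined by the form
\[
\form\psi(x_0,\dots,x_n;u_0,\dots,u_n)=\int_Mu_0\,\psi(x)(u_1,\dots,u_n).
\]
Integration by parts defines $\cy:\mathcal C_n\to\mathcal C_n$ and $\io:\mathcal C_{n+1}\to\mathcal C_n$ through
\begin{align*}
\form{\cy\psi}(x;u)&=\form\psi(x_n,x_0,\dots,x_{n-1};u_n,u_0,\dots,u_{n-1}),\\
\form{\io\psi}(x;u)&=\int_M\psi(x_0,\dots,x_n,x_0)(u_1,\dots,u_n,u_0).
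\end{align*}
Neither raises the order, and $\cy^{n+1}=1$. On symbols,
\begin{equation}\label{eq:tausymb}
(\cy g)(x;p_1,\dots,p_n)=g(x_n,x_0,\dots,x_{n-1};p_0,\dots,p_{n-1}),\qquad p_0:=-p_1-\dots-p_n .
\end{equation}
On functions of $x$ alone, $\cy$ denotes the same rotation of the variables. On functions of the form $e^{jx_0}f(x_1-x_0,\dots,x_n-x_{n-1})$ it induces the operator $\cy_j$ of \cite{Liu18}, and for $n=1$ the operator $\dd_1$ induces $\dd^+$.

\subsection{Taylor coefficients}
For a local expression $G$ and $n\ge0$, define $\widehat G_n\in\mathcal C_n$ by
\begin{multline}\label{eq:hat}
\widehat G_n(x)(u_1,\dots,u_n)\\
=\sum_SG_r\big([x_0,\dots,x_{s_1-1}],[x_{s_1},\dots,x_{s_2-1}],\dots,[x_{s_r},\dots,x_n]\big)(u_{s_1},\dots,u_{s_r})\prod_{i\notin S}u_i .
\end{multline}
The sum is over all subsets $S=\{s_1<\dots<s_r\}$ of $\{1,\dots,n\}$, including the empty one. The difference $\widehat G_n-G_n$ involves only $G_0,\dots,G_{n-1}$. Hence $(G_0,\dots,G_n)$ and $(\widehat G_0,\dots,\widehat G_n)$ determine each other.

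\begin{lem}\label{lem:taylor}
Let $X$ be a constant diagonal matrix with entries $x_i\in I$. Let $a_1,\dots,a_n$ be matrix units multiplied by scalar functions $u_1,\dots,u_n$. Then $\var_{a_1}\cdots\var_{a_n}G(X)$ is the sum of
\[
\widehat G_n(x_{i_0},\dots,x_{i_n})(u_{\pi(1)},\dots,u_{\pi(n)})\,e_{i_0i_n}
\]
over the permutations $\pi$ for which the matrix units of $a_{\pi(1)},\dots,a_{\pi(n)}$ form a chain $e_{i_0i_1},\dots,e_{i_{n-1}i_n}$.
\end{lem}
\begin{proof}
Each variation either replaces a factor $\partial^\alpha h$ by $\partial^\alpha a_i$, or inserts $a_i$ and takes a divided difference as in \eqref{eq:var}. At $h=X$ only the terms with no remaining factor $\partial^\alpha h$ survive. They are indexed, once each, by an ordering of the $a_i$ and the set $S$ of positions where a replacement took place. Repeated insertions between two consecutive such positions give the higher divided differences in \eqref{eq:hat}.
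\end{proof}

In particular, for $X=\diag(x_0,\dots,x_n)$ and $a_i=u_ie_{i-1,i}$,
\begin{equation}\label{eq:test}
\var_{a_1}\cdots\var_{a_n}G(X)=\widehat G_n(x)(u_1,\dots,u_n)\,e_{0n}.
\end{equation}
The Leibniz rule then gives
\begin{equation}\label{eq:prod}
\begin{split}
\widehat{(Gh)}_{n+1}&=x_{n+1}\widehat G_{n+1}+\widehat G_n(x_0,\dots,x_n)(u_1,\dots,u_n)\,u_{n+1},\\
\widehat{(hG)}_{n+1}&=x_0\widehat G_{n+1}+u_1\,\widehat G_n(x_1,\dots,x_{n+1})(u_2,\dots,u_{n+1}).
\end{split}
\end{equation}

\subsection{The first variation}
If $B$ carries a bounded trace $\tr$, we write $\varphi_0(a)=\int_M\tr a$ for $a\in C^\infty(M,B)$. On matrices we use the ordinary trace.

\begin{lem}\label{lem:euler}
For each local expression $L$ of order at most $N$ there is a unique local expression $\Eu L$ such that
\begin{equation}\label{eq:euler}
\var_a\varphi_0(L(h))=\varphi_0\big(a\,(\Eu L)(h)\big)
\end{equation}
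for all $B$, $\tr$, $h$ and $a$. It has order at most $N$. Moreover, $[h,\Eu L]=\dv J$ for a local vector field $J$.
\end{lem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:matrix}. By a partition of unity we may assume that $L$ is supported in a chart, where the measure is $\rho\,dz$. Formula \eqref{eq:var} and the trace property give
\[
\rho\,\tr\var_aL(h)=\sum_\alpha\tr\big(\partial^\alpha a\cdot L^\alpha(h)\big),
\]
with local expressions $L^\alpha$ of order at most $N-|\alpha|$. Thus $\Eu L=\rho^{-1}\sum(-\partial)^\alpha L^\alpha$ satisfies \eqref{eq:euler}.

For matrix-valued $h$, the function $\tr L(h)$ is unchanged when $h$ is conjugated by a constant unitary. Taking $a=[c,h]$ with $c$ constant and skew-Hermitian yields $\sum[\partial^\alpha h,L^\alpha]=0$. This is an identity of local expressions by Lemma \ref{lem:matrix}. Therefore
\[
\rho\,[h,\Eu L]=\sum_\alpha\big([h,(-\partial)^\alpha L^\alpha]-[\partial^\alpha h,L^\alpha]\big).
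\]
Moving one derivative at a time writes the right side as $\sum_l\partial_l(\rho J^l)$ with local $J^l$.
\end{proof}

We call $G$ \emph{variational} if $G=\Eu L$ for some local $L$. The next formula extends the first half of \eqref{eq:liu}.

\begin{prop}\label{prop:avg}
For all $n\ge0$ we have $\widehat{(\Eu L)}_n=(1+\cy+\dots+\cy^n)\,\io\widehat L_{n+1}$.
\end{prop}
\begin{proof}
Take $X$ and $a_1,\dots,a_n$ as in \eqref{eq:test}, and put $a_0=u_0e_{n0}$. By \eqref{eq:euler} and \eqref{eq:test},
\[
\form{\widehat{(\Eu L)}_n}(x;u)=\varphi_0\big(\var_{a_0}\var_{a_1}\cdots\var_{a_n}L(X)\big).
\]
Apply Lemma \ref{lem:taylor} to the right side. The orderings that form a chain are the $n+1$ rotations of $(a_1,\dots,a_n,a_0)$. This ordering contributes $\form{\io\widehat L_{n+1}}(x;u)$, and the others contribute its images under the powers of $\cy$.
\end{proof}

\subsection{The functional relations}
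To a local expression $G$ we attach the Lagrangian
\begin{equation}\label{eq:LG}
L_G(h)=\int_0^1G(sh)\,h\,ds .
\end{equation}
It is local, and its order does not exceed that of $G$. Note that \CM0 is always satisfied.

\begin{prop}\label{prop:homotopy}
If $G$ satisfies \CM{n} and \CM{n+1}, then $\widehat{(\Eu L_G)}_n=\widehat G_n$.
\end{prop}
\begin{proof}
Setting the first function argument of $\widehat G_{n+1}$ equal to $1$ removes the subsets containing $1$ from \eqref{eq:hat} and leaves $\dd_0\widehat G_n$. Hence, by \CM{n+1},
\begin{align*}
\form{\io\widehat G_{n+1}}(x;u)
&=\form{\widehat G_{n+1}}(x_0,\dots,x_n,x_0;1,u_1,\dots,u_n,u_0)\\
&=\form{\widehat G_{n+1}}(x_0,x_0,x_1,\dots,x_n;u_0,1,u_1,\dots,u_n)
=\form{\partial_{x_0}\widehat G_n}(x;u).
\end{align*}
By \eqref{eq:test}, the $n$-th Taylor coefficient of $h\mapsto G(sh)$ is $s^n\widehat G_n(sx)$. So \eqref{eq:prod} gives
\[
\io\widehat{(L_G)}_{n+1}(x)=\int_0^1\Big(s^n\widehat G_n(sx)+s^{n+1}x_0(\partial_{x_0}\widehat G_n)(sx)\Big)ds .
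\]
By \CM{n}, the powers of $\cy$ fix the first term and carry the second to the analogous terms with $x_i\partial_{x_i}$, $0\le i\le n$. Proposition \ref{prop:avg} now yields
\[
\widehat{(\Eu L_G)}_n(x)=\int_0^1\frac d{ds}\big(s^{n+1}\widehat G_n(sx)\big)\,ds=\widehat G_n(x).\qedhere
\]
\end{proof}

Let $\mathcal A$ be a unital $*$-subalgebra of $C^\infty(M,B)$. We say that $G$ is a \emph{gradient on $\mathcal A$} if there is a complex-valued function $F$ of the $B_I$-valued elements $h\in\mathcal A$ such that $\var_aF(h)=\varphi_0(aG(h))$ for all $a=a^*\in\mathcal A$. The function $F$ is not assumed to be local. However, integration along the segment from $0$ to $h$ gives $F(h)=F(0)+\varphi_0(L_G(h))$, so that
\begin{equation}\label{eq:weak}
\varphi_0\big(a\,(G-\Eu L_G)(h)\big)=0\qquad\text{for all }a\in\mathcal A .
\end{equation}

\begin{thm}\label{thm:main}
For a local expression $G$ of order at most $N$, the following are equivalent.
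\begin{enumerate}
\item[(a)] $G$ is a gradient on $C^\infty(M,M_q(\C))$ for every $q$.
\item[(b)] $G$ is variational.
\item[(c)] $[h,G]=\dv J$ for a local vector field $J$.
\item[(d)] \CM{n} holds for all $n$.
\item[(e)] \CM{n} holds for $1\le n\le N+1$.
\end{enumerate}
In this case $G=\Eu L_G$.
\end{thm}

\begin{rem}
On a flat torus let $G_0=0$, and let $G_1$ and $G_2$ be the constant coefficient operators with symbols $K|p_1|^2$ and $H\,p_1\cdot p_2$. Then \CM1 reads $\cy K=K$, and
\[
\widehat G_2=H\,p_1\cdot p_2+(\dd_1K)|p_1|^2+(\dd_0K)|p_2|^2 .
\]
The coefficient of $p_1\cdot p_2$ in \CM2 is $(1+\cy)H=2\cy\dd_1K$. Since $\cy^3=1$, this means $H=(1+\cy-\cy^2)\dd_1K$, as in \eqref{eq:liu}.
\end{rem}

\begin{proof}
By \eqref{eq:weak} and Lemma \ref{lem:matrix}, (a) implies $G=\Eu L_G$. By Lemma \ref{lem:euler}, (b) implies (a) and (c).

Assume (c). Then $\int_M[h,G(h)]=0$ for every matrix-valued $h$, so by \eqref{eq:test} the two lines of \eqref{eq:prod} have the same integral. Setting $x_{n+1}=x_0$ and $u_{n+1}=u_0$ cancels the terms with $\widehat G_{n+1}$ and leaves
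\[
\form{\widehat G_n}(x_0,\dots,x_n;u_0,\dots,u_n)=\form{\widehat G_n}(x_1,\dots,x_n,x_0;u_1,\dots,u_n,u_0).
\]
This is (d), which contains (e).

Assume (e). By Proposition \ref{prop:homotopy}, the components of $G$ and $\Eu L_G$ agree for $n\le N$. Both expressions have order at most $N$, so they are equal.
\end{proof}

\section{Gradients on toric noncommutative manifolds}\label{sec:theta}

\subsection{Notation for $M_\theta$}
Suppose that $\T^r=(\R/2\pi\Z)^r$, $r\ge1$, acts effectively on $M$ by isometries, and let $\theta$ be a real skew-symmetric $r\times r$ matrix. Let $A_\theta$ be the universal $C^*$-algebra generated by unitaries with $U_lU_{l'}=e^{2\pi i\theta_{ll'}}U_{l'}U_l$. It carries the canonical faithful trace $\tr$ and the action $\alpha_s(U^\nu)=e^{i\nu\cdot s}U^\nu$, whose generating $*$-derivations we denote by $\delta_1,\dots,\delta_r$. We use the description \cite{CDV} of the Connes--Landi deformation \cite{CL}:
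\[
C^\infty(M_\theta)=\{a\in C^\infty(M,A_\theta):a(s\cdot z)=\alpha_s(a(z))\},\qquad\varphi_0(a)=\int_M\tr a .
\]
A $\T^r$-invariant local expression takes elements of $C^\infty(M_\theta)$ to elements of $C^\infty(M_\theta)$. For $M=\T^m$ acting on itself, evaluation at $0$ identifies this algebra with the smooth noncommutative torus, and the invariant expressions are those with constant coefficients.

\subsection{Uniqueness of the spectral functions}
The derivatives of an equivariant map along an orbit are determined by its value at one point. The next proposition shows that they nevertheless behave as independent variables.

\begin{prop}\label{prop:faithful}
Suppose that $A_\theta$ has an irreducible representation of dimension greater than $N$. A local expression of order at most $N$ that vanishes on $C^\infty(M_\theta)$ is zero.
\end{prop}
\begin{proof}
Free orbits are dense, so it suffices to work at a point $z$ of a free orbit. A neighborhood of the orbit has the form $W\times\T^r$, with coordinates $(w,s)$ and $z=(0,0)$. Take smooth self-adjoint $h_\mu\in A_\theta$, $|\mu|\le N$, with $\operatorname{spec}h_0\subset I$, and put
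\[
h(w,s)=\chi(w)\,\alpha_s\Big(\sum_\mu w^\mu h_\mu/\mu!\Big).
\]
Here $0\le\chi\le1$ equals $1$ near $0$ and has small support. Then $h\in C^\infty(M_\theta)$ has spectrum in $I$, and $\partial_w^\mu\partial_s^\gamma h(z)=\delta^\gamma h_\mu$.

Consider families $c=(c_{\mu\gamma})_{|\mu|,|\gamma|\le N}$ of self-adjoint elements of $A_\theta$ with $c_{\mu0}=0$. Let $\mathcal S$ be the closed set of those $c$ for which
\[
\Phi_z\big((\delta^\gamma h_\mu+c_{\mu\gamma})\big)=0\qquad\text{for all }(h_\mu)\text{ as above}.
\]
Let $\mathcal S_d$ be the space of all families supported on $|\gamma|\ge d$. By hypothesis $\mathcal S_{N+1}=\{0\}\subset\mathcal S$. We show $\mathcal S_d\subset\mathcal S$ for $d\ge1$ by descending induction.

Fix an index $\mu$, a vector $\nu\in\Z^r\setminus\{0\}$ and a smooth self-adjoint $b$. Let $e$ be the family with $e_{\mu\gamma}=\nu^\gamma b$ for this $\mu$ and $|\gamma|=d$, and with all other entries zero. The vectors $(\nu^\gamma)_{|\gamma|=d}$ span their ambient space, so finite sums of such families are dense in $\mathcal S_d$ modulo $\mathcal S_{d+1}$. It is therefore enough to prove
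\begin{equation}\label{eq:step}
c+\mathcal S_{d+1}\subset\mathcal S\quad\Longrightarrow\quad c+e+\mathcal S_{d+1}\subset\mathcal S .
\end{equation}

By Dirichlet's theorem there are integers $\lambda_j\to\infty$ such that $\lambda_j\theta\to0$ modulo integer matrices. The unitaries $v_j=(U^\nu)^{\lambda_j}$ are asymptotically central. They define a $*$-homomorphism
\[
\kappa:A_\theta\otimes C(S^1)\to\ell^\infty(A_\theta)/c_0(A_\theta),\qquad a\otimes\zeta^l\mapsto(av_j^l)_j .
\]
We have $\tr(av_j^l)\to0$ for $l\ne0$. Thus the limit of $\tr$ along a free ultrafilter pulls back to the faithful trace $\tr\otimes\int_{S^1}$, and $\kappa$ is injective.

Replace $h_\mu$ by $h_\mu+\operatorname{Re}\big((i\lambda_j)^{-d}bv_j\big)$. The derivatives $\delta^\gamma h_\mu$ change by $o(1)$ for $|\gamma|<d$, and by $\nu^\gamma\operatorname{Re}(bv_j)+o(1)$ for $|\gamma|=d$. The changes for $|\gamma|>d$ can be cancelled exactly by an element of $\mathcal S_{d+1}$. Consequently, for every $c'\in c+\mathcal S_{d+1}$, the element
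\[
\Phi_z\big((\delta^\gamma h_\mu+c'_{\mu\gamma})\otimes1+e\otimes\operatorname{Re}\zeta\big)
\]
lies in the kernel of $\kappa$, and so is zero. Evaluation at $\zeta=1$ proves \eqref{eq:step}.

From $\mathcal S_1\subset\mathcal S$ and the density of smooth elements, $\Phi_z$ vanishes on all its self-adjoint arguments in $A_\theta$. Choose a subspace of dimension $N+1$ in an irreducible representation. By Kadison's transitivity theorem \cite[Thm.~5.4.3]{KR}, every Hermitian matrix on this subspace is the restriction of a self-adjoint element of $A_\theta$. If the matrix has spectrum in $I$, continuous functional calculus arranges the same for the element. Restriction to a common reducing subspace is a $*$-homomorphism. Hence $\Phi_z$ vanishes on Hermitian matrices of size $N+1$, and Lemma \ref{lem:matrix} applies.
\end{proof}

\begin{thm}\label{thm:theta}
Let $G$ be an invariant local expression of order at most $N$, where $N\ge1$.
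\begin{enumerate}
\item For every $\theta$, $G$ is a gradient on $C^\infty(M_\theta)$ if and only if it agrees on that algebra with a variational expression.
\item Suppose that $A_\theta$ has an irreducible representation of dimension greater than $N$, as it does whenever an entry of $\theta$ is irrational. Then $G$ is a gradient on $C^\infty(M_\theta)$ if and only if it satisfies \CM1,\dots,\CM{N+1}.
\end{enumerate}
For every other $\theta$, the equivalence in \textup{(2)} fails for some $G$ of order $N$.
\end{thm}
\begin{proof}
Variational expressions are gradients by \eqref{eq:euler}. Conversely, let $G$ be a gradient. By uniqueness, $\Eu$ commutes with isometries, so $\Eu L_G$ is invariant. Since $\varphi_0$ is faithful, \eqref{eq:weak} shows that $G-\Eu L_G$ vanishes on $C^\infty(M_\theta)$. This proves (1), and (2) follows from Proposition \ref{prop:faithful} and Theorem \ref{thm:main}. If some $\theta_{ll'}$ is irrational, taking determinants in the commutation relation shows that $A_\theta$ has no nonzero finite-dimensional representation.

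Suppose now that all irreducible representations have dimension at most $N$. Let $\xi\ne0$ be a vector field generated by the action, and let the only component of $G$ be
\[
G_N(x)(u_1,\dots,u_N)=\prod_{0\le i<j\le N}(x_i-x_j)^2\;\xi u_1\cdots\xi u_N .
\]
Then $G(h)(z)$ vanishes in every irreducible representation, because $h(z)$ has at most $N$ eigenvalues there. So $G$ is the gradient of $0$. But \CM{N} fails, by \eqref{eq:tausymb}.
\end{proof}

\section{Solution of the functional relations}\label{sec:solve}

\subsection{A complex of multidifferential operators}
For a normalized $(n+1)$-linear differential operator $\chi$, define a normalized $n$-linear operator $\beta\chi$ by
\begin{equation}\label{eq:beta}
\int_Mu_0\,(\beta\chi)(u_1,\dots,u_n)=\int_M\chi(u_1,\dots,u_n,u_0).
\end{equation}
On families, $\beta$ acts for each value of the parameter. Taking $u_0=1$ shows that $\beta^2=0$.

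For a Euclidean space $V$, let $Q_n^d$ be the space of homogeneous polynomials of degree $d$ in $p_1,\dots,p_n\in V$ that vanish whenever some $p_i=0$. On symbols, $\beta$ induces the map
\[
\beta:Q^d_{n+1}\to Q^d_n,\qquad(\beta g)(p_1,\dots,p_n)=g(p_1,\dots,p_n,-p_1-\dots-p_n).
\]

\begin{lem}\label{lem:bar}
The complex $(Q^d_\bullet,\beta)$ is exact at $Q_n^d$ for $n\neq d$. The kernel of $\beta$ on $Q^d_d$ consists of the alternating $d$-linear forms.
\end{lem}
\begin{proof}
Let $S$ be the polynomial algebra on $V$. View $S^{\otimes n}$ as the polynomials in $\xi_i=p_1+\dots+p_i$, $1\le i\le n$. The faces $d_0,\dots,d_n$ of the simplicial bar construction $B(\C,S,\C)$ are the restrictions to $\xi_1=0$, to $\xi_i=\xi_{i+1}$, and to $\xi_n=0$. Thus $d_{i-1}$ sets $p_i=0$ for $1\le i\le n$, and $d_n=\beta$. Up to signs, our complex is the degree $d$ part of the normalized complex $\bigcap_{i<n}\ker d_i$.

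The normalized complex has the same homology as the bar complex \cite[Thm.~8.3.8]{We}, namely $\operatorname{Tor}^S_n(\C,\C)$. By the Koszul resolution this has dimension $\binom{\dim V}n$ and lies in degree $n$. Finally, $Q^d_{d+1}=0$, and the alternating forms lie in $\ker\beta$, so they fill it by dimension.
\end{proof}

For an $n$-form $\eta$ on $M$, put $\psi_\eta(u_1,\dots,u_n)=(\eta,du_1\wedge\dots\wedge du_n)$, using the complex bilinear extension of the metric. Integration by parts gives
\begin{equation}\label{eq:dstar}
\beta\psi_\eta=(-1)^{n-1}\psi_{d^*\eta}.
\end{equation}

\begin{lem}\label{lem:hodge}
Let $n\ge1$, and let $\psi$ be a smooth family of normalized $n$-linear operators of order at most $N$ with $\beta\psi=0$. Then
\[
\psi=\beta\chi+\psi_\omega ,
\]
where $\chi$ is a smooth normalized family of order at most $\max(N,n+1)$ and $\omega$ is a smooth family of harmonic $n$-forms. The family $\omega$ is unique, even if $\chi$ is allowed to have any order.
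\end{lem}
\begin{proof}
Suppose that $\psi$ has order $d>n$. Its symbol is a cycle. By Lemma \ref{lem:bar}, the map $\beta$ from $Q^d_{n+1}$ onto the cycles in $Q^d_n$ has an $O(m)$-equivariant right inverse. Apply it in each cotangent space, and turn the resulting symbol into a normalized operator $\chi$ by contracting it with covariant derivatives of the arguments. Then $\psi-\beta\chi$ has order less than $d$.

Repeating this, we reach a normalized cycle of order at most $n$. Such an operator is determined by its symbol, so it is $\psi_\eta$ for an $n$-form $\eta$, again by Lemma \ref{lem:bar}. By \eqref{eq:dstar}, $d^*\eta=0$. The Hodge decomposition $\eta=\omega+d^*\eta'$ and \eqref{eq:dstar} give the required form of $\psi$. If $\eta'$ is chosen by means of the Green operator, every step preserves smoothness in the parameters.

For uniqueness, suppose $\psi_\omega=\beta\chi$. If $\chi$ has order greater than $n+1$, its symbol is a cycle, and subtracting a boundary as above lowers the order without changing $\beta\chi$. When the order is $n+1$ the symbol is still a cycle, so $\chi=\psi_{\eta'}$. Then $\omega=\pm d^*\eta'$, and a harmonic coexact form is zero.
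\end{proof}

We write $[\psi]=\omega$, and regard it as a smooth function of the parameters with values in $H^n(M;\C)$.

\subsection{The free data and the obstruction}
For a function $f$ on $I^{n+1}$, possibly vector-valued, put
\[
(\dd_{n+1}f)(x_0,\dots,x_{n+1})=f([x_{n+1},x_0],x_1,\dots,x_n),\qquad\mathbf bf=\sum_{i=0}^{n+1}(-1)^i\dd_if .
\]

\begin{lem}\label{lem:wz}
Let $n\ge1$, and let $\eta(x)$, $x\in I^{n+1}$, be a smooth family of coclosed $n$-forms. Then $\cy\psi_\eta=(-1)^n\psi_{\cy\eta}$. If $\cy\eta=(-1)^n\eta$, then the expression $G$ whose only component is $G_n=\psi_\eta$ satisfies
\begin{equation}\label{eq:defect}
\form{(1-\cy)\widehat G_{n+1}}(x;u)=(-1)^n\int_Mu_0u_{n+1}\,\psi_{\mathbf b\eta}(u_1,\dots,u_n).
\end{equation}
In particular, this $G$ is variational if and only if $\mathbf b\eta=0$.
\end{lem}
\begin{proof}
Coclosed forms are orthogonal to exact ones, so $\form{\psi_\eta}$ is alternating in $u_0,\dots,u_n$. This gives the first assertion.

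For a coclosed $n$-form $\vartheta$ and distinct $i,j\in\{0,\dots,n+1\}$, put
\[
\Lambda_{ij}(\vartheta)=\sgn(\pi)\int_Mu_iu_j\,(\vartheta,du_{\pi(2)}\wedge\dots\wedge du_{\pi(n+1)}),
\]
where $\pi$ is any permutation with $\pi(0)=i$ and $\pi(1)=j$. Put $\Lambda_{ii}=0$. Then $\Lambda_{ji}=-\Lambda_{ij}$. Pairing $\vartheta$ with the wedge product of $d(u_iu_ju_l)$ and the remaining differentials gives
\[
\Lambda_{ij}+\Lambda_{jl}=\Lambda_{il}.
\]

Set $\eta_i=(-1)^{i-1}\dd_{i-1}\eta$ for $1\le i\le n+1$, and $\eta_0=(-1)^{n+1}\dd_{n+1}\eta$. Then $\sum_i\eta_i=\mathbf b\eta$, and \eqref{eq:hat} reads
\[
\form{\widehat G_{n+1}}=\sum_{i=0}^{n+1}\Lambda_{0i}(\eta_i).
\]
Directly from the definitions, $\cy\dd_0=\dd_{n+1}$ and $\cy\dd_i=\dd_{i-1}\cy$ for $1\le i\le n$. Hence $\cy\eta_i=(-1)^{n+1}\eta_{i-1}$ for $i\ge1$. Rotating the functions $u_0,\dots,u_{n+1}$ turns $\Lambda_{0i}$ into $(-1)^{n+1}\Lambda_{n+1,i-1}$. Therefore $\form{\cy\widehat G_{n+1}}=\sum_i\Lambda_{n+1,i}(\eta_i)$, and
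\[
\form{(1-\cy)\widehat G_{n+1}}=\sum_i(\Lambda_{0i}+\Lambda_{i,n+1})(\eta_i)=\Lambda_{0,n+1}(\mathbf b\eta).
\]
This is \eqref{eq:defect}. The last assertion follows from Theorem \ref{thm:main}, since $G$ has order at most $n$ and satisfies \CM1,\dots,\CM{n}.
\end{proof}

Every $G_0\in\mathcal N_0$ is variational: a primitive in $x_0$ is a Lagrangian. For $n\ge1$, the next theorem gives the exact freedom in the $n$-th component of a variational expression when the shorter components are fixed. Note that $\psi\in\mathcal N_n$ and $\cy\psi=\psi$ imply that $\form\psi$ vanishes for $u_0=1$. So $\beta\psi=0$, and $[\psi]$ is defined.

\begin{thm}\label{thm:solve}
Let $n\ge1$ and $\psi\in\mathcal N_n$. There is a variational expression $G$ with $G_0=\dots=G_{n-1}=0$ and $G_n=\psi$ if and only if
\[
\cy\psi=\psi\qquad\text{and}\qquad\mathbf b[\psi]=0 .
\]
If $\psi$ has order at most $N$, where $N>n$, then $G$ can be chosen of order at most $N$. If $\psi$ is $\T^r$-invariant, $G$ can be chosen invariant.
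\end{thm}
\begin{proof}
The condition $\cy\psi=\psi$ is \CM{n}, so we may assume it. Write $\psi=\beta\chi+\psi_\omega$ as in Lemma \ref{lem:hodge}. By \eqref{eq:beta}, $\cy\beta\chi$ is again a boundary, because permuting the arguments of a normalized operator gives a normalized operator. Also $\cy\psi_\omega=(-1)^n\psi_{\cy\omega}$. The uniqueness of $\omega$ yields
\[
\cy\omega=(-1)^n\omega,\qquad\cy\beta\chi=\beta\chi .
\]

Let $L$ have the single component
\begin{equation}\label{eq:Lchi}
L_{n+1}(x_0,\dots,x_{n+1})=\frac1{n+1}\,\chi(x_0,\dots,x_n).
\end{equation}
By Proposition \ref{prop:avg}, the components of $\Eu L$ of index less than $n$ vanish, and $(\Eu L)_n=\beta\chi$. It remains to treat $\psi=\psi_\omega$.

If $\mathbf b\omega=0$, then $\psi_\omega$ is itself variational by Lemma \ref{lem:wz}. Conversely, let $G$ be variational with $G_n=\psi_\omega$ and with no shorter component. By \eqref{eq:defect}, the relation \CM{n+1} reads
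\[
\form{(1-\cy)G_{n+1}}(x;u)=(-1)^{n+1}\int_Mu_0u_{n+1}\,\psi_{\mathbf b\omega}(u_1,\dots,u_n).
\]
Set $u_0=1$. The term with $\cy G_{n+1}$ vanishes because $G_{n+1}$ is normalized. We are left with $\beta G_{n+1}=(-1)^{n+1}\psi_{\mathbf b\omega}$, and uniqueness in Lemma \ref{lem:hodge} gives $\mathbf b\omega=0$.

The solution $G=\Eu L+\psi_\omega$ has order at most $\max(N,n+1)$. Averaging over $\T^r$ gives the last assertion.
\end{proof}

\begin{cor}\label{cor:betti}
Let $n\ge1$. Every solution $(G_0,\dots,G_n)$ of \CM1,\dots,\CM{n} extends to a variational expression if and only if $H^n(M;\C)=0$. The same is true within the class of $\T^r$-invariant expressions.
\end{cor}
\begin{proof}
Regard a solution as a local expression $G$. By Proposition \ref{prop:homotopy}, the components of $G-\Eu L_G$ of index less than $n$ vanish. Its $n$-th component $\psi$ is therefore $\cy$-invariant. By Theorem \ref{thm:solve}, the solution extends exactly when $\mathbf b[\psi]=0$. This is automatic if $H^n(M;\C)=0$.

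Otherwise let $\omega\ne0$ be a harmonic $n$-form. It is invariant because $\T^r$ is connected. Choose distinct $y_0,\dots,y_{n+1}\in I$ and smooth functions $\phi_0,\dots,\phi_n$ with $\phi_i(y_j)=\delta_{ij}$. The function $f(x)=\det(\phi_i(x_j))_{i,j=0}^n$ satisfies $\cy f=(-1)^nf$, and
\[
(\mathbf bf)(y_0,\dots,y_{n+1})=(-1)^n\Big(\frac1{y_n-y_{n+1}}-\frac1{y_0-y_{n+1}}\Big)\ne0 .
\]
So $(0,\dots,0,\psi_{f\omega})$ is a solution that does not extend.
\end{proof}

The same example shows that \CM{N+1} cannot in general be omitted from Theorem \ref{thm:main}(e).

\subsection{A formula for the top component}
Let $G$ have order at most $N$, with $N\ge2$. The component $G_N$ is determined by its symbol $g$, an $N$-linear form in $p_1,\dots,p_N$. Let $\ell$ be the symbol of degree $N$ of $\widehat G_N-G_N$. By \eqref{eq:hat}, it is a sum of divided differences of the symbols of $G_1,\dots,G_{N-1}$. Put
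\[
\varrho=\big((1-\cy)\ell\big)\big|_{p_N=-p_1-\dots-p_{N-1}},
\]
and let $\varrho^\flat$ be the part of $\sum_{i<N}(p_N\cdot\partial_{p_i})\varrho$ that is linear in each of $p_1,\dots,p_N$. Let permutations act on multilinear forms, write $\Alt$ for the projection onto alternating forms, and set
\[
Y=\sum_{i<N}\big(1+(i\;N)\big),\qquad\Pi_N(y)=\frac1y\Big(1-\prod_{l=1}^{2N-2}\Big(1-\frac yl\Big)\Big)\in\mathbb Q[y].
\]

\begin{thm}\label{thm:top}
If $G$ is variational, then
\begin{equation}\label{eq:top}
g=\Pi_N(Y)\varrho^\flat+\Alt g .
\end{equation}
The variational expressions of order at most $N$ with the same $G_0,\dots,G_{N-1}$ are exactly those obtained by adding $\psi_\eta$ to $G_N$, where $\eta$ is a family of $N$-forms with $d^*\eta=0$, $\cy\eta=(-1)^N\eta$ and $\mathbf b\eta=0$. The term $\Alt g$ vanishes if $N>m$, or if $g$ is $O(m)$-invariant at each point.
\end{thm}
\begin{proof}
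The symbol of \CM{N} is $g-\cy g=-(1-\cy)\ell$. On $p_0=0$ the term $\cy g$ vanishes, so
\[
\varrho=\sum_{j<N}g(p_1,\dots,p_{N-1},p_j).
\]
The $j$-th term is quadratic in $p_j$ and linear in the other variables. Applying $p_N\cdot\partial_{p_i}$ to it gives a multilinear form only for $i=j$, and then gives $g+(j\;N)g$. Thus $\varrho^\flat=Yg$.

The operator $Y$ is a sum of $N-1$ nonnegative operators of norm at most $2$. Its kernel consists of the alternating forms, since the transpositions $(i\;N)$ generate the symmetric group. Its eigenvalues are integers, because $Y-(N-1)$ is a Jucys--Murphy element \cite{OV}. Hence $\Pi_N(Y)Y=1-\Alt$, which proves \eqref{eq:top}.

If a variational expression of order at most $N$ has only an $N$-th component, that component is a $\cy$-invariant cycle. By Lemma \ref{lem:bar} and \eqref{eq:dstar} it is $\psi_\eta$ with $\eta$ coclosed. The second assertion now follows from Lemma \ref{lem:wz}. For the third, coordinate reflections show that an $O(m)$-invariant alternating form of positive degree is zero.
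\end{proof}

\subsection{Isotropic expressions on tori}
Let $M$ be a flat torus, and identify constant coefficient operators with polynomials in the $p_i$. Fix an even $N\ge2$. Let $W_n$ be the space of $O(m)$-invariant elements of $Q_n^N$, and let $Z_n=W_n\cap\ker\beta$. Thus $Z_n$ consists of the invariant polynomials of degree $N$ that vanish whenever one of $p_0,\dots,p_n$ does. We call $G$ \emph{isotropic of degree $N$} if $G_n\in C^\infty(I^{n+1})\otimes W_n$ for all $n$. Then $G_0=0$, and $G_n$ is described by $c_n=\dim W_n$ spectral functions.

\begin{thm}\label{thm:iso}
Let $1\le n\le N$. Every isotropic solution $(G_1,\dots,G_n)$ of \CM1,\dots,\CM{n} extends to an isotropic variational expression of degree $N$. In particular, the relations \CM1,\dots,\CM{N} characterize these expressions.

Given an isotropic solution of the first $n-1$ relations, the isotropic solutions $G_n$ of \CM{n} form a nonempty affine space over the $\cy$-invariant part of $C^\infty(I^{n+1})\otimes Z_n$. Here
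\[
\dim Z_n=c_n-c_{n-1}+\dots+(-1)^{n-1}c_1 ,
\]
and this number is positive for $n<N$ and zero for $n=N$.
\end{thm}
\begin{proof}
For constant coefficients, $\cy$, $\io$ and $\beta$ are substitutions that preserve the degree and commute with $O(m)$. By Proposition \ref{prop:avg}, $\Eu$ preserves isotropic expressions, and so does $G\mapsto L_G$. Lemma \ref{lem:bar} and averaging over $O(m)$ give $Z_n=\beta W_{n+1}$ for $n<N$, and $Z_N=0$.

As in Corollary \ref{cor:betti}, subtracting $\Eu L_G$ reduces the extension problem to a single $\cy$-invariant component $\psi$, which takes values in $Z_n$. If $n=N$, then $\psi=0$. If $n<N$, then $\psi=\beta\chi$ with $\chi$ taking values in $W_{n+1}$, and \eqref{eq:Lchi} is an isotropic Lagrangian that does the job.

This proves the first assertion. Applied with $n-1$ in place of $n$, it shows that \CM{n} is solvable; for $n=1$ take $G_1=0$. Two solutions differ by an arbitrary $\cy$-invariant element. The dimension formula follows from $Z_1=W_1$ and the exact sequences $0\to Z_n\to W_n\to Z_{n-1}\to0$. For $n<N$, any product of $N/2$ inner products $p_i\cdot p_j$ in which each of $p_0,\dots,p_n$ occurs is a nonzero element of $Z_n$.
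\end{proof}

\section{Functional relations for the heat coefficients}\label{sec:heat}

\subsection{Heat coefficients as functional gradients}
Let $P=\Delta+V$ on $M$, where $\Delta$ is the nonnegative Laplacian and $V$ is a smooth real function. In a chart, let $\sigma_2+\sigma_1+\sigma_0$ be the symbol of $P$ and let $\rho\,dz$ be the measure. For a positive invertible $k$, the resolvent symbols of $kP$ are given by $r_0=(k\sigma_2-\lambda)^{-1}$ and
\[
r_N=-\sum_{\substack{l<N\\ l+|\alpha|+2-e=N}}\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha r_l\;\partial_z^\alpha(k\sigma_e)\;r_0 .
\]
With a contour running counterclockwise around $[0,\infty)$, put
\begin{equation}\label{eq:RN}
R_N(k)=\frac1{(2\pi)^m\rho}\int_{\R^m}\frac i{2\pi}\int e^{-\lambda}r_N\,d\lambda\,d\xi .
\end{equation}
The only analytic input we use is the classical expansion for matrix-valued $k$ and $a$,
\begin{equation}\label{eq:heat}
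\Tr(ae^{-tkP})\sim\sum_{N\ge0}t^{(N-m)/2}\varphi_0(aR_N(k)),\qquad t\searrow0,
\end{equation}
which is uniform over smooth families with compact parameter space \cite[\S\S1.7--1.9]{Gi}.

Each term of $r_N$ is a scalar polynomial in $\xi$ times a product of factors $r_0$, $k$ and $\partial^\alpha k$, with at most $N$ derivatives on $k$ in total. The $\lambda$-integral of $e^{-\lambda}\prod_i(x_i\sigma_2-\lambda)^{-l_i}$ is a multiple of a divided difference of $e^{-\lambda}$ at the nodes $x_i\sigma_2$. It is smooth, and its derivatives decay rapidly in $\xi$, locally uniformly for $x_i>0$. Hence $R_N$ is a local expression in $k$ of order at most $N$, with $I=(0,\infty)$. By \eqref{eq:heat} and Lemma \ref{lem:matrix}, the expressions in different charts agree, and $R_N$ is $\T^r$-invariant if $V$ is.

The same resolvent construction produces the heat densities of $k\Delta$ on noncommutative tori and toric noncommutative manifolds \cite{CM,Liu15,NSZ}. Up to normalization, $R_2$ for $V=0$ on a flat torus is the density $R_{\Delta_k}$ of \cite{Liu18}.

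\begin{thm}\label{thm:heat}
For every $M$ and every $N$, the local expressions
\[
k^{-1}R_N(k)\quad\text{in }k,\qquad\frac{e^{\mathbf x}-1}{\mathbf x}\big(R_N(e^h)\big)\quad\text{in }h
\]
are variational. They satisfy \CM{n} for all $n$. For $N\ge2$, their top components are given by \eqref{eq:top} with $\Alt g=0$. If $V$ is invariant, they are gradients of local functionals on $C^\infty(M_\theta)$ for every $\theta$.
\end{thm}

\begin{rem}
The case $N=2$ on flat tori is the relation of \cite[\S4.4]{Liu18}. The theorem includes $N=m$, where the integrated heat coefficient is constant and cannot serve as the functional.
\end{rem}

\begin{proof}
Let $k$ be matrix-valued and write $Q=kP$. We show that the one-form $\Omega_t(a)=\Tr(ak^{-1}e^{-tQ})$ on the convex set of positive $k$ is closed. For directions $a,b$ put $A=ak^{-1}$, $B=bk^{-1}$ and $\gamma(s)=\Tr(Ae^{-sQ}Be^{-(t-s)Q})$. Since $\var_bA=-AB$ and $\var_bQ=BQ$, Duhamel's formula gives
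\begin{align*}
\var_b\Omega_t(a)&=-\gamma(0)-\int_0^t\Tr(Ae^{-sQ}BQe^{-(t-s)Q})\,ds,\\
\var_a\Omega_t(b)&=-\gamma(t)-\int_0^t\Tr(AQe^{-sQ}Be^{-(t-s)Q})\,ds .
\end{align*}
The difference is $\gamma(t)-\gamma(0)-\int_0^t\gamma'(s)\,ds=0$.

Thus $\Omega_t$ has zero integral around every triangle. By the uniformity of \eqref{eq:heat}, so does each one-form $a\mapsto\varphi_0(ak^{-1}R_N(k))$, and each is therefore exact. This is condition (a) of Theorem \ref{thm:main} for the first expression. For $k=e^h$ we have $\var_a(k)k^{-1}=\frac{1-e^{-\mathbf x}}{\mathbf x}(a)$. Moving this operator to the other factor under $\varphi_0$ replaces $\mathbf x$ by $-\mathbf x$, which gives (a) for the second expression.

In the recursion, the terms with $N$ derivatives on $k$ involve neither $\sigma_1$, nor $\sigma_0$, nor any $z$-derivative of $\sigma_2$. They are the terms of the flat Laplacian on $T_zM$, so the symbols of degree $N$ are $O(m)$-invariant. This persists under the substitution $k=e^h$ and under multiplication by functions of $x$. Theorem \ref{thm:top} now applies with $\Alt g=0$. The last assertion is \eqref{eq:euler}.
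\end{proof}

\subsection{The relations for the $a_4$-term}
Let $M$ be a flat torus of dimension $m\ge2$, and write $q_{ij}=p_i\cdot p_j$. By the fundamental theorems of invariant theory for $O(m)$, the quadratic monomials in the $q_{ij}$, $1\le i\le j\le n$, form a basis of the invariants of degree four. An isotropic expression of degree four thus has fourteen spectral functions:
\begin{align*}
G_1&=A\,q_{11}^2,\\
G_2&=B_1q_{11}q_{22}+B_2q_{12}^2+B_3q_{11}q_{12}+B_4q_{12}q_{22},\\
G_3&=C_1q_{11}q_{23}+C_2q_{22}q_{13}+C_3q_{33}q_{12}+D_1q_{12}q_{13}+D_2q_{12}q_{23}+D_3q_{13}q_{23},\\
G_4&=E_1q_{12}q_{34}+E_2q_{13}q_{24}+E_3q_{14}q_{23}.
\end{align*}
For $N=4$ and $V=0$, both expressions of Theorem \ref{thm:heat} have this form. When $m=2$, expanding the second one in coordinates gives, up to normalization, the twenty functions $\widetilde K_j$ of \cite[\S3]{CF}.

A superscript will record the order of the divided difference in each argument. For example, $A^{02}=A(x_0,[x_1,x_2,x_3])$ and $B_3^{011}=B_3(x_0,[x_1,x_2],[x_3,x_4])$.

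\begin{thm}\label{thm:four}
The expression above is variational if and only if the following thirteen identities hold:
\begin{equation}\label{eq:four2}
\begin{aligned}
\cy A&=A,& B_2&=(1-\cy-\cy^2)B_1+(1+\cy+\cy^2)(A^{01}),\\
B_3&=(1-\cy^2)B_1+2A^{01},\quad& B_4&=(1-\cy)B_1+2\cy(A^{01}),
\end{aligned}
\end{equation}
\begin{equation}\label{eq:four3}
\begin{aligned}
\cy^{-1}C_1&=D_1-C_2+2(B_1-B_3)^{001}-B_3^{010}+4A^{02},\\
\cy^{-1}C_2&=D_1-C_3-B_3^{001}+2(B_1-B_3)^{010}+4A^{02},\\
\cy^{-1}C_3&=C_1-B_3^{001}-B_3^{010}+4A^{02},\\
\cy^{-1}D_1&=2C_1+D_1-D_2+2(B_2-2B_3)^{001}-2B_3^{010}+8A^{02},\\
\cy^{-1}D_3&=D_1-2B_3^{001}-2B_3^{010}+8A^{02},\\
\cy^{-1}(B_1^{001})&=D_1-C_2-C_3+(B_1-B_3)^{001}+(B_1-B_3)^{010}+B_1^{100}+2A^{02},
\end{aligned}
\end{equation}
\begin{equation}\label{eq:four4}
\begin{aligned}
E_1={}&(\dd_0+\dd_1-\cy^{-1}\dd_3)C_1+(\dd_2+\dd_3)(D_1-C_2)\\
&+2(B_1-B_3)^{002}-B_3^{011}-B_3^{020}+4A^{03},\\
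E_2={}&(\dd_0-\cy^{-1}\dd_3)C_2+\dd_1(D_1-C_2)+\dd_2C_1+\dd_3(D_1-C_3)\\
&-B_3^{002}+2(B_1-B_3)^{011}-B_3^{020}+4A^{03},\\
E_3={}&(\dd_0-\cy^{-1}\dd_3)C_3+(\dd_1+\dd_2)(D_1-C_3)+\dd_3C_1\\
&-B_3^{002}-B_3^{011}+2(B_1-B_3)^{020}+4A^{03}.
\end{aligned}
\end{equation}
The solutions are parametrized bijectively by the four functions
\[
A,\qquad B_1,\qquad(1+\cy^2)C_1,\qquad(1+\cy+\cy^2+\cy^3)C_2 .
\]
These are arbitrary smooth functions, except that the first and fourth are $\cy$-invariant and the third is $\cy^2$-invariant.
\end{thm}
\begin{proof}
By \eqref{eq:tausymb}, \CM{n} says that applying $\cy^{-1}$ to the coefficients of $\widehat G_n(p_1,\dots,p_n)$ gives $\widehat G_n(p_0,\dots,p_{n-1})$. We expand the latter using $p_0=-p_1-\dots-p_n$ and compare coefficients. For $n=1$ we get $\cy A=A$, and hence $A^{10}=\cy(A^{01})$.

For $n=2$ we have $\widehat G_2=G_2+A^{01}q_{11}^2+A^{10}q_{22}^2$. The monomials $q_{11}q_{22}$, $q_{12}q_{22}$ and $q_{11}^2$ give
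\begin{gather*}
\cy^{-1}B_1=B_1-B_3+2A^{01},\qquad\cy^{-1}B_4=-B_3+4A^{01},\\
\cy^{-1}(A^{01})=B_1+B_2-B_3-B_4+A^{01}+A^{10}.
\end{gather*}
Solving for $B_3$, $B_4$ and $B_2$ in turn gives \eqref{eq:four2}.

For $n=3$,
\begin{align*}
\widehat G_3(p_0,p_1,p_2)={}&G_3(p_0,p_1,p_2)+G_2^{001}(p_0,p_1)+G_2^{010}(p_0,p_2)+G_2^{100}(p_1,p_2)\\
&+A^{02}q_{00}^2+A^{11}q_{11}^2+A^{20}q_{22}^2 .
\end{align*}
The lines of \eqref{eq:four3} are, in order, the coefficients of $q_{11}q_{23}$, $q_{22}q_{13}$, $q_{33}q_{12}$, $q_{12}q_{13}$, $q_{13}q_{23}$ and $q_{11}q_{22}$.

For $n=4$ we use the monomials $q_{11}q_{23}$, $q_{22}q_{13}$ and $q_{33}q_{12}$, numbered by $i=1,2,3$. Their coefficients in $\widehat G_4(p_1,\dots,p_4)$ are $\dd_3C_i$. In $\widehat G_4(p_0,\dots,p_3)$, with $\{a,b,c\}=\{1,2,3\}$, the contributions are the following.
\begin{itemize}
\item $G_4(p_0,\dots,p_3)$ gives $-E_i$, and $\dd_0G_3(p_1,p_2,p_3)$ gives $\dd_0C_i$.
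\item For $a<b$, the term $\dd_cG_3(p_0,p_a,p_b)$ gives $\dd_c(D_1-C_2)$ if $i=a$, $\dd_c(D_1-C_3)$ if $i=b$, and $\dd_cC_1$ if $i=c$.
\item For $\mu=(0,a-1,3-a)$, the term $G_2^\mu(p_0,p_a)$ gives $2(B_1-B_3)^\mu$ if $i=a$, and $-B_3^\mu$ otherwise.
\item $A^{03}q_{00}^2$ gives $4A^{03}$.
\end{itemize}
Adding these proves \eqref{eq:four4}. So the thirteen identities are necessary.

For sufficiency, suppose that the relations before \CM{n} are already known. By Theorem \ref{thm:iso}, \CM{n} has a solution $G_n$, and that solution satisfies the listed identities. It is therefore enough to check that every solution of the homogeneous version of these identities, in which the shorter components are zero, is $\cy$-invariant.

For $n=2$, the homogeneous solutions are $G_2=(1+\cy+\cy^2)(B_1q_{01}q_{02})$, with $B_1$ arbitrary. For $n=3$, the homogeneous system is equivalent to
\begin{gather*}
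\cy^2C_1=C_1,\qquad\cy C_2=C_2,\qquad C_3=\cy C_1,\\
D_1=C_2+C_3,\qquad D_2=C_1+C_3,\qquad D_3=C_1+C_2 .
\end{gather*}
Then $G_3=-(C_1q_{01}q_{23}+C_2q_{02}q_{13}+C_3q_{03}q_{12})$, which is $\cy$-invariant. For $n=4$, the only homogeneous solution is zero. Thus \CM1,\dots,\CM4 hold, and $G$ is variational by Theorem \ref{thm:iso}. The parametrization follows from the solvability at each step and this description of the homogeneous solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDV} A. Connes and M. Dubois-Violette, \emph{Noncommutative finite-dimensional manifolds. I. Spherical manifolds and related examples}, Comm. Math. Phys. 230 (2002), 539--579.

\bibitem{CF} A. Connes and F. Fathizadeh, \emph{The term $a_4$ in the heat kernel expansion of noncommutative tori}, arXiv:1611.09815.

\bibitem{CL} A. Connes and G. Landi, \emph{Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001), 141--159.

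\bibitem{CM} A. Connes and H. Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014), 639--684.

\bibitem{DKV} A. De Sole, V. G. Kac and D. Valeri, \emph{Double Poisson vertex algebras and non-commutative Hamiltonian equations}, arXiv:1410.3325.

\bibitem{FS} G. Felder and B. Shoikhet, \emph{Deformation quantization with traces}, Lett. Math. Phys. 53 (2000), 75--86.

\bibitem{Gi} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{IM} B. Iochum and T. Masson, \emph{Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori}, arXiv:1707.09657.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol. I}, Academic Press, 1983.

\bibitem{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of free noncommutative function theory}, Amer. Math. Soc., 2014.

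\bibitem{Ki} A. V. Kiselev, \emph{The calculus of multivectors on noncommutative jet spaces}, arXiv:1210.0726.

\bibitem{Le} M. Lesch, \emph{Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, J. Noncommut. Geom. 11 (2017), 193--223.

\bibitem{Liu15} Y. Liu, \emph{Modular curvature for toric noncommutative manifolds}, arXiv:1510.04668.

\bibitem{Liu18} Y. Liu, \emph{Hypergeometric function and modular curvature. II. Connes--Moscovici functional relation after Lesch's work}, arXiv preprint, November 2018.

\bibitem{Liu22} Y. Liu, \emph{Cyclic structure behind modular Gaussian curvature}, arXiv:2201.08730.

\bibitem{MS} T. Mai and R. Speicher, \emph{A note on the free and cyclic differential calculus}, arXiv:1910.07570.

\bibitem{NSZ} T. van Nuland, F. Sukochev and D. Zanin, \emph{Local invariants of conformally deformed non-commutative tori II: multiple operator integrals}, arXiv:2303.04686.

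\bibitem{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) 2 (1996), 581--605.

\bibitem{Ol} P. J. Olver, \emph{Applications of Lie groups to differential equations}, 2nd ed., Springer, 1993.

\bibitem{Vo} D. Voiculescu, \emph{A note on cyclic gradients}, Indiana Univ. Math. J. 49 (2000), 837--841.

\bibitem{We} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
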